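\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\tp}{\tilde p}
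\newcommand{\DT}{\widehat{\mathsf{DT}}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tot}{Tot}

\title[DT invariants of local elliptic surfaces]{Donaldson-Thomas invariants of local elliptic surfaces via the Fourier-Mukai transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Euler characteristic Donaldson-Thomas invariants of the canonical bundle of an elliptic surface $S$ with section $B$ and fiber $F$. In all curve classes of degree at most one over the base, we prove product formulas which allow arbitrary Kodaira fibers. This extends a theorem of Bryan and Kool. For a very general surface over $\PP^1$ with $\chi(\O_S)\geq 2$, we give a closed formula in degree two, in terms of theta functions and an Appell-Lerch sum. Finally, for nodal surfaces over $\PP^1$ with Picard number two and $\chi(\O_S)\geq3$, we show that the invariants in class $kB+dF$ are determined by topology if and only if $k\leq1$ or $d<2\chi(\O_S)$.
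\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective complex curve $B$ and a relatively minimal elliptic surface $\pi:S\to B$ with a section, also denoted $B$. We assume only that $S$ is not a product. Write $F$ for the fiber class and put $N=\chi(\O_S)=e(S)/12$.

The unweighted Donaldson-Thomas invariants of the Calabi-Yau threefold $X=\Tot(K_S)$ are the coefficients of
\[
\DT_\beta=\sum_{n\in\ZZ}e\big(\Hilb^{\beta,n}(X)\big)\,p^n ,
\]
where $\Hilb^{\beta,n}(X)$ parameterizes proper subschemes $Z$ with $[Z]=\beta\in\NS(S)$ and $\chi(\O_Z)=n$. We group them by degree over the base:
\[
\DT^{(k)}=\sum_{\beta\cdot F=k}\DT_\beta\,Q^\beta,\qquad \DT=\sum_{k\geq0}\DT^{(k)},\qquad \sZ_k=\DT^{(k)}/\DT^{(0)} .
\]
Bryan and Kool \cite[Thm.~1]{BK} computed $\DT_{dF}$ and $\DT_{B+dF}$ when all singular fibers are irreducible and nodal. Their answer depends only on $e(S)$ and $e(B)$. We remove the hypothesis on the fibers, compute the next degree, and determine how far a formula depending only on $e(S)$ and $e(B)$ can extend.

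Put $q=Q^F$, $\phi(q)=\prod_{j\geq1}(1-q^j)$, $M(p,q)=\prod_{m\geq1}(1-p^mq)^{-m}$, and
\[
\Theta(p,q)=(p^{\frac12}-p^{-\frac12})\prod_{j\geq1}\frac{(1-pq^j)(1-p^{-1}q^j)}{(1-q^j)^2}.
\]
We often omit the argument $q$, and we write $\Theta$ for $\Theta(p,q)$.

\begin{theorem}\label{thm:one}
For arbitrary singular fibers,
\begin{align*}
\DT^{(0)}&=\phi^{-e(B)}\prod_{d\geq0}M(p,q^d)^{e(S)}\prod_{\alpha}M(p,Q^\alpha),\\
\sZ_1&=\phi^{-e(S)}\,\Theta^{-e(B)}\sum_{\beta}Q^\beta .
\end{align*}
Here $\alpha$ runs over the effective classes with $\alpha\cdot F=0$ and $\alpha^2=-2$, and $\beta$ runs over the classes in $\NS(S)$ with $\beta\cdot F=1$ and $\beta^2=-N$.
\end{theorem}

For integral fibers, the first formula goes back to Toda \cite[Thm.~6.9]{To1}. Formulas of the second kind for Gopakumar-Vafa invariants, again with integral fibers, were obtained by Hosono-Saito-Takahashi \cite{HST} and by Zhao \cite{Zh}, whose formula contains the theta series of the Mordell-Weil lattice.

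We call $S$ \emph{standard} if $N>0$, all singular fibers are irreducible and nodal, and $\NS(S)=\ZZ B\oplus\ZZ F$. For such a surface we set $Q^B=1$ in $\sZ_k$. Over $\PP^1$ this gives $\sZ_1(p,q)=\phi^{-12N}\Theta^{-2}$. Define elements of $\QQ(p)[[q]]$ by
\begin{gather*}
\sA=\sum_{n\geq1}\frac{p^n-(q/p)^n}{1-q^n},\qquad
\sW=\sum_{n\geq1}(1-q^{n^2})\frac{p^n-(q/p)^n}{1-q^n},\\
\sR(p)=p^{-N}\sA^{2-12N}\,\sW^{12N},\qquad
\wp=\sum_{n\geq1}n\,\frac{p^n+(q/p)^n}{1-q^n}.
\end{gather*}
The difference $\sA-\sW$ is an Appell-Lerch sum. With $p=e^z$, the series $\wp=z^{-2}+\cdots$ is the Weierstrass function up to an additive function of $q$. For an even Laurent series $f$ in $z$ over $\QQ[[q]]$, let $[f]_\wp$ be the unique element of $\QQ[[q]][\wp]$ with $f-[f]_\wp=O(z^2)$.

\begin{theorem}\label{thm:two}
Let $S\to\PP^1$ be a standard surface with no integral bisection of geometric genus at most $N-3$. For every $N\geq2$, the very general Weierstrass surface has these properties. Then
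\begin{align*}
\sZ_2={}&\frac{\Theta^{2N-8}}{\phi^{24N}}\left[\frac{\sR(p)+\sR(p^{-1})}{\Theta^{2N-8}\,\Theta(p^2)^2}\right]_\wp
+\frac{(-1)^N}{2}\left(\frac{\Theta^2}{\Theta(-1)^2}\right)^{N-2}\sZ_1(p^2,q^2)\\
&+\frac12\sum_{s=\pm q^{1/2}}s^{N+1}\left(\frac{\Theta^2}{\Theta(s)^2}\right)^{N-2}\sZ_1(p,s).
\end{align*}
For an arbitrary standard surface over $\PP^1$, the two sides differ by $\Theta^{2N-8}$ times an element of $\QQ[[q]][\wp]$ of degree at most $N-3$.
\end{theorem}

For $N=2$ the first term is $\frac12\sZ_1^2$, and we recover the degree two part of the Katz-Klemm-Vafa formula, including imprimitive classes. The K3 case is known in all classes by work of Toda \cite{To2} and Maulik-Thomas \cite{MT}. For $N\geq3$, some hypothesis on bisections is necessary. In fact there is no formula for the whole of $\DT$ in terms of $e(S)$ and $e(B)$, and we can say exactly where such a formula fails.

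\begin{theorem}\label{thm:three}
Fix $N\geq3$ and $k,d\geq0$. The series $\DT_{kB+dF}$ is the same for all standard surfaces over $\PP^1$ with $\chi(\O_S)=N$ if and only if $k\leq1$ or $d<2N$.
\end{theorem}

In the range $d<2N$, Proposition~\ref{prop:comb} gives the invariants for all $k$ in terms of the topological vertex. We do not obtain a formula for the very general surface when $k\geq3$ and $d\geq2N$, and we do not treat Behrend weights.

The proofs proceed as follows.
\begin{itemize}
\item In Section~\ref{sec:chains} we use a Hall algebra identity of the kind in \cite{Br2,BS} to replace subschemes by pairs adapted to the fibration, and we apply a relative Fourier-Mukai transform. This combination is due to Oberdieck-Shen \cite{OS}, who used it to prove an elliptic transformation law over reduced base classes. Our normalization sends $\O_X$ to a torsion sheaf, and it turns the $\CC^*$-fixed pairs into chains of pure sheaves on $S$.
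\item In Sections~\ref{sec:sym} and~\ref{sec:fib} we prove Theorem~\ref{thm:one}. In degree one, the chains are parameterized by Hilbert schemes of points of $S$ and symmetric products of $B$, whatever the singular fibers are.
\item In Section~\ref{sec:two} we reduce degree two to rank two bundles with a parabolic structure along $B$. Their generating series is controlled by two reflection symmetries, as in Kapranov's work on Eisenstein series \cite{Ka}. The remaining ambiguity is removed by a genus bound, proved in Section~\ref{sec:general}.
\item In Section~\ref{sec:all} we prove Theorem~\ref{thm:three} by comparing a very general surface with one which has a rational bisection.
\end{itemize}

\section{Notation and conventions}

Let $g$ be the genus of $B$ and let $L=(R^1\pi_*\O_S)^\vee$. We use the standard facts \cite{Mi}
\[
\deg L=N,\quad \omega_{S/B}=\pi^*L,\quad \O_B(B)=L^{-1},\quad \Pic^0(S)=\pi^*\Pic^0(B).
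\]
Thus $K_S$ has class $\kappa F$, where $\kappa=2g-2+N$. The fiber over $b\in B$ is $F_b$. For a finite subscheme $Z\subset S$, let $|Z|$ be its length and $\ell(Z)$ the length of $Z\cap B$.

Let $T=\Tot(K_S|_B)$. Then $X=S\times_BT$, and $\pi:X\to T$ is an elliptic fibration with section $T\subset X$. A coherent sheaf on $S$ or $X$ is \emph{vertical} if it is supported on finitely many fibers of $\pi$. Let $\cA$ be the category of properly supported sheaves on $X$ of dimension at most one, and let $\cC\subset\cA$ consist of the vertical sheaves. The class of $A\in\cA$ is $v=(\beta,n)=([A],\chi(A))$, and we write $Q^v=Q^\beta p^n$.

All integrals are with respect to Euler characteristic. The bijections below are algebraic after a stratification, so they preserve Euler characteristics. We use torus localization and the following \emph{product rule} \cite[\S A.2]{BK}. Suppose that the weight of a configuration supported at finitely many points is a product of local weights. Then a stratum $U$ on which the local generating series is $f=1+\cdots$ contributes the factor $f^{e(U)}$.

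\section{Reduction to chains of sheaves}\label{sec:chains}

\subsection{Wall-crossing}

An ample divisor $H$ on $S$ and a line bundle $\Lambda$ on $X$ define a slope function $\mu(A)=\chi(A\otimes\Lambda)/(H\cdot[A])$ on $\cA$. For $\cB=\cA$ or $\cC$, let $\cB_{>a}$ consist of the sheaves whose Harder-Narasimhan slopes all exceed $a$. We use similar notation for other intervals.

We work in the completed motivic Hall algebra of $\cA$, with subobjects written on the left. An element is \emph{regular} if it is a combination of classes of varieties, where we allow the inverses of nonzero integers, $\LL$ and $[\PP^m]$ as coefficients. We need three results of Joyce, in the form given in \cite[Thms.~5.1, 5.2]{Br1} and \cite[Thm.~6.3]{Br2}.
\begin{enumerate}
\item Regular elements form a subalgebra, which is closed under the bracket $\{a,b\}=(a*b-b*a)/(\LL-1)$.
\item The Euler characteristic $e$, weighted by $Q^v$, is a ring homomorphism on this subalgebra. It kills all brackets, because the Euler form vanishes on $\cA$.
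\item If $1^{ss}$ is the stack of semistable sheaves of one slope, then $(\LL-1)\log1^{ss}$ is regular \cite[Thm.~8.7]{Jo}.
\end{enumerate}
These results are stated for projective threefolds. They apply to $\cA$ inside a compactification of $X$, since without Behrend weights the Calabi-Yau condition enters only through Serre duality between objects of $\cA$.

Define $J_v\in\QQ$ by $e\big((\LL-1)\log 1^{ss}\big)=\sum J_vQ^v$. By Harder-Narasimhan filtrations and the Baker-Campbell-Hausdorff (BCH) formula, the element $(\LL-1)\log1_{\cB_{>a}}$ is regular, and
\begin{equation}\label{eq:log}
e\big((\LL-1)\log1_{\cB_{>a}}\big)=\sum_{\mu(v)>a}J_vQ^v .
\end{equation}
The sum is over classes of sheaves in $\cB$. The same holds for bounded intervals of slopes.

\begin{lemma}\label{lem:indep}
The number $J_v$ is independent of the slope function. In particular $J_{\beta,n}=J_{\beta,n+\Lambda\cdot\beta}$ for every line bundle $\Lambda$.
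\end{lemma}

\begin{proof}
Given $\mu$ and $\mu'$, choose $a'<\mu'(v)$. Then choose $a<\mu(v)$ so small that $\cB_{\mu'>a'}\subset\cB_{\mu>a}$. We have $1_{\cB_{\mu>a}}=1_{\cB_{\mu'>a'}}*\xi$, where $\xi$ involves only classes with $\mu'\leq a'$. By BCH, the difference of the two series \eqref{eq:log} is $e((\LL-1)\log\xi)$, which has no term of class $v$.
\end{proof}

The same proof applies to the category of vertical sheaves lying over one point $b\in B$. In that case $\Lambda$ need only be defined on the formal neighborhood of $F_b$.

Let $\cT=\cB_{>a}$. A \emph{$\cT$-pair} is a map $\O_X\to G$ whose cokernel is in $\cT$, where $G\in\cA$ and $\Hom(\cT,G)=0$. It has no nontrivial automorphism, because an endomorphism of $G$ which kills the section factors through the cokernel. Let $\sP$ be the integral of $Q^{[G]}p^{\chi(G)}$ over all $\cT$-pairs.

\begin{proposition}\label{prop:wc}
If $H^1(A)=0$ for all $A\in\cT$, then
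\[
\DT=\exp\Big(\sum_{\mu(v)>a}nJ_vQ^v\Big)\cdot\sP ,
\]
where $v=(\beta,n)$ runs over classes in $\cB$. If the vanishing holds only when $H\cdot[A]\leq c$, then the identity holds in the classes with $H\cdot\beta\leq c$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ and $\mathcal P$ be the Hall algebra elements given by the Hilbert schemes and by the spaces of $\cT$-pairs. Consider the stack of all maps $\O_X\to G$ with cokernel in $\cT$. Taking the image of the section identifies it with $\mathcal H*1_\cT$. It is of finite type in each class, since $\chi\geq0$ on $\cT$. In particular $\mathcal P$ is regular.

On the other hand, let $A\subset G$ be the largest subsheaf in $\cT$. A section of $G$ has cokernel in $\cT$ exactly when it makes $G/A$ a $\cT$-pair. As $H^1(A)=0$, the lifts of a section of $G/A$ form an affine space of dimension $\chi(A)$. Write $1_\cT=\exp(\epsilon)$ and $\delta=\sum_v(\LL^n-1)\epsilon_v$. Then
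\[
\mathcal H*\exp(\epsilon)=\exp(\epsilon+\delta)*\mathcal P .
\]
The element $\delta$ is regular, with $e(\delta)=\sum nJ_vQ^v$. A commutator of $\epsilon$ or $\delta$ with a regular element is regular and is killed by $e$. Hence $e$ sends $\exp(\epsilon)*\mathcal P*\exp(-\epsilon)$ to $\sP$. By BCH, it sends $\exp(\epsilon+\delta)*\exp(-\epsilon)$ to $\exp e(\delta)$.
\end{proof}

\subsection{The Fourier-Mukai transform}

Define
\[
\Psi(E)=\operatorname{Cone}(\pi^*R\pi_*E\to E),\qquad \Phi(E)=\Psi(E(T))(-T).
\]
The kernel of $\Psi$ is the shifted ideal sheaf of the relative diagonal. This gives an equivalence for every projective Gorenstein genus one fibration whose fibers have trivial dualizing sheaf \cite[Prop.~2.16]{HLS}. The inverse is the right adjoint, so there is a triangle
\begin{equation}\label{eq:inv}
\pi^*(R\pi_*E\otimes L)\to\Psi^{-1}(E)\to E .
\end{equation}
The same formulas, with $B$ in place of $T$, define $\Phi$ on $S$ and on its generic fiber. We have $\Phi(\O_X)=\O_T$ and $\Phi(\O_S)=\O_B$.

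On sheaves, $\Phi$ has cohomology in degrees $-1,0$ and $\Phi^{-1}$ has cohomology in degrees $0,1$. Say that a sheaf $A$ has \emph{type} $i\in\{0,1\}$ if $\Phi(A)[-i]$ is a sheaf. Applying $\Phi^{-1}$ to the truncation triangle of $\Phi(A)$ shows that $A$ has a subsheaf of type $1$ with quotient of type $0$. So the two types form a torsion pair. In the same way, $H^i(\Phi^{-1}E)$ has type $i$ for every sheaf $E$.

Until Section~\ref{sec:all}, $\cT$ denotes the category of vertical sheaves of type $1$.

\begin{lemma}\label{lem:T}
For $\Lambda=\O(T)$ and $a_0=1/(H\cdot F)$, we have $\cT=\cC_{>a_0}$. Moreover $H^1(A)=0$ for all $A\in\cT$.
\end{lemma}

\begin{proof}
For $A\in\cC$, the curve class of $\Phi(A)$ is $[A]-\chi(A(T))F$. So nonzero sheaves of type $0$ have slope at most $a_0$, and those of type $1$ have slope at least $a_0$. Equality in the second case would make $\Phi(A)[-1]$ zero dimensional. This is impossible, since by \eqref{eq:inv} the functor $\Phi^{-1}$ takes zero dimensional sheaves to sheaves. Hence the two torsion pairs agree.

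For $A\in\cT$ put $A'=\Phi(A)[-1]$. Then $H^1(A)=\Ext^2(\O_T,A')$. This vanishes because the complex $A'\to A'(T)$ has zero dimensional cohomology sheaves.
\end{proof}

Let $\sP_k$ be the part of $\sP$ with $\beta\cdot F=k$. Proposition~\ref{prop:wc} now gives
\begin{equation}\label{eq:ZP}
\sZ_k=\sP_k/\sP_0 .
\end{equation}

\subsection{Fixed pairs}

Let $\cM_0$ be the set of line bundles on $B\subset S$. For $k\geq1$, let $\cM_k$ be the set of torsion free sheaves on $S$ whose generic fiber is the transform of a line bundle of degree $-k$. These sheaves are simple and have rank $k$. On the generic fiber $\Phi$ fixes every line bundle of degree $-1$. So $\cM_1$ consists of all sheaves $I_Z(-D)$ with $D\cdot F=1$.

For $E\in\cM_k$ define $w(E)=Q^\beta p^n$, where $\beta$ and $n$ are the first Chern class and the Euler characteristic of $[\O_S]-[\Phi^{-1}E]$. By \eqref{eq:inv}, $\Phi^{-1}$ takes a point to a sheaf of class $(F,0)$. It also commutes with twisting by $\O(F)$. Therefore
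\begin{equation}\label{eq:w}
w(E')=q^mw(E)\ \text{ if $E'\subset E$ has colength $m$},\qquad w(E(-F))=qp^{-k}w(E).
\end{equation}

\begin{definition}
A \textbf{chain} is a sequence of nonzero maps $E_0\to E_1\to\cdots$, each taken up to scale, with $E_i\in\cM_{k_i}$ and $E_i=\O_B$ for $i\gg0$. Its weight is $\prod_i p^{-i\kappa k_i}w(E_i)$.
\end{definition}

\begin{proposition}\label{prop:chains}
The series $\sP_k$ is the integral of the weight over all chains with $\sum k_i=k$.
\end{proposition}

\begin{proof}
Consider a complex $I=[\O_X\to G]$ in degrees $0,1$, with $G\in\cA$ and $H^1(I)\in\cT$. The sheaf $H^0(I)\subset\O_X$ has type $0$, so $E=\Phi(I)$ is a sheaf with a map to $\O_T$. Every vertical sheaf is an extension of sheaves $\Phi(A_0)$ and $\Phi(A_1)[-1]$, with $A_i$ vertical of type $i$. Since $\Ext^{\leq1}(A_i,\O_X)=0$, we have
\[
\Hom(A_0,I)=0,\qquad \Hom(A_1[-1],I)=\Hom(A_1,G).
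\]
So $I$ is a $\cT$-pair if and only if $E$ has no nonzero vertical subsheaf.

It suffices to count the pairs fixed by the $\CC^*$-action on the fibers of $K_S$. Since they have no automorphisms, they are equivariant. After pushing forward to $S$ we can write $G=\bigoplus G_i\otimes K_S^{-i}$ and $E=\bigoplus E_i\otimes K_S^{-i}$. The module structure on $E$ is given by maps $E_i\to E_{i+1}$, and $\Phi$ acts on each weight space separately. We have $E_i=\O_B$ for $i\gg0$ and $E_i=0$ for $i\ll0$.

The largest vertical subsheaves of the $E_i$ together form a vertical subsheaf of $E$, so they vanish. For $i<0$ the sheaf $G_i$ is part of the cokernel and is therefore vertical, so $E_i=0$. For $i\geq0$, the generic fibers of the $\Phi^{-1}E_i$ form an increasing sequence of nonzero ideals. Thus $E_\bullet$ is a chain, and its weight is $Q^{[G]}p^{\chi(G)}$.

Conversely, a chain defines a sheaf $E$ on $X$ without vertical subsheaves, together with a map $E\to\O_T$. Put $I=\Phi^{-1}E$. The sheaf $H^1(I)$ and the kernel $A$ of $H^0(I)\to\O_X$ vanish in large weights and over the generic point of $B$. So they are vertical, and $H^1(I)\in\cT$. The sheaf $A$ has type $0$, and $\Hom(A,I)=\Hom(\Phi A,E)=0$, so $A=0$. Hence the cone $G$ of $I\to\O_X$ is a sheaf in $\cA$. By the first paragraph, $\O_X\to G$ is a $\cT$-pair. The two constructions are mutually inverse.
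\end{proof}

\section{Push-forward to symmetric products}\label{sec:sym}

A chain with $k=0$ is given by effective divisors $\Delta_1,\Delta_2,\dots$ on $B$, almost all zero, through $E_i=\O_B(-\sum_{j>i}\Delta_j)$. Hence
\begin{equation}\label{eq:P0}
\sP_0=\phi^{-e(B)} .
\end{equation}

Now suppose that exactly $l\geq1$ terms of a chain have positive rank. Call the chain \emph{reduced} if $E_l=\O_B$ and $E_{l-1}\to E_l$ is surjective. In general, the image of $E_{l-1}$ and the sheaves $E_l,E_{l+1},\dots$ are nested line bundles on $B$, which differ by effective divisors $\Delta_0,\Delta_1,\dots$. Twisting the first $l$ terms by $\pi^*\O(\sum\Delta_j)$ produces a reduced chain, and the $\Delta_j$ are arbitrary. By \eqref{eq:w}, the series for all chains of given ranks is the series for reduced chains multiplied by
\begin{equation}\label{eq:tail}
\prod_{j\geq0}(1-uq^j)^{-e(B)},\qquad u=q^lp^{-k}.
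\end{equation}
When $l=1$ we will use the identity
\begin{equation}\label{eq:theta}
\prod_{j\geq0}(1-uq^j)^2\prod_{j\geq1}(1-q^j/u)^2=p^k\phi^4\,\Theta(p^k)^2 .
\end{equation}

\begin{proof}[Proof of the formula for $\sZ_1$ in Theorem~\ref{thm:one}]
A reduced chain with $k=1$ has
\[
E_0=I_Z\otimes\cL\otimes\pi^*\O_B(Z\cap B).
\]
Here $Z$ is any finite subscheme, and $\cL=\O(-D)$ is any line bundle with $D\cdot F=1$ which is trivial on $B$. The weight is $w(\cL)q^{|Z|}u^{-\ell(Z)}$, with $u=q/p$. Since $\Pic^0(S)=\pi^*\Pic^0(B)$, the bundles $\cL$ correspond to the classes $D$ with $D\cdot F=1$ and $D\cdot B=0$.

The complex $R\pi_*\O(B-D)$ has rank zero and degree $c=(N+D^2)/2$. By \eqref{eq:inv}, $\Phi^{-1}\cL$ has the same Chern classes as $\O(-\beta)$, where $\beta=D-cF$. We have $\beta^2=-N$, and so $w(\cL)=Q^\beta p^{1-g}$. Each coset of $\ZZ F$ of fiber degree one contains exactly one class with $D\cdot B=0$ and exactly one with $\beta^2=-N$. Thus every class $\beta$ in the theorem occurs once.

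We integrate over $Z$ by counting monomial ideals. A point off $B$ has local series $\phi^{-1}$. A point of $B$ has local series $\sum_\lambda q^{|\lambda|}u^{-\lambda_1}=\prod_{j\geq1}(1-q^j/u)^{-1}$. With \eqref{eq:tail} and \eqref{eq:theta}, this gives
\[
\sP_1=\sum_\beta Q^\beta\cdot p^{1-g}\,\phi^{e(B)-e(S)}\,\big(p\,\phi^4\Theta^2\big)^{g-1}.
\]
Dividing by \eqref{eq:P0} proves the formula.
\end{proof}

\section{The case of fiber classes}\label{sec:fib}

In this section slopes are untwisted, so $\Lambda=\O$. Call $\alpha$ a \emph{root} if it is effective, $\alpha\cdot F=0$ and $\alpha^2=-2$. The components of a reducible fiber span an affine root lattice. So a root has the form $\alpha_0+aF$ with $a\geq0$, where $0<\alpha_0<F_b$ is a divisor in a uniquely determined fiber.

\begin{proposition}\label{prop:J}
Let $\gamma$ be zero or an effective class with $\gamma\cdot F=0$, and let $n>0$. Then
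\[
J_{\gamma,n}=\begin{cases}
e(S)\sum_{j\mid\gcd(d,n)}j^{-2}&\text{if }\gamma=dF,\\
j^{-2}&\text{if $\gamma=j\alpha$ for a root $\alpha$, and $j\mid n$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:shear}
J_{\gamma+nF,n}=J_{\gamma,n}.
\end{equation}
By \eqref{eq:log}, it suffices to show that $\Psi$ restricts to an equivalence $\cC_{(0,a_0]}\to\cC_{>0}$. By Lemma~\ref{lem:T}, for $A\in\cC$ the complex $\Psi(A)$ is a sheaf exactly when $A\in\cC_{\leq a_0}$. The structure sheaf of a fiber is semistable of slope zero, since $\chi(\O_D)=-D^2/2\geq0$ for $0<D\leq F_b$. So for $C\in\cC_{\leq0}$, the defining triangles show that $\Psi(C)$ and $H^0(\Psi^{-1}C)$ lie in $\cC_{\leq0}$.

If $A\in\cC_{(0,a_0]}$, then $\Hom(\Psi A,C)=\Hom(A,H^0(\Psi^{-1}C))=0$, and so $\Psi A\in\cC_{>0}$. Conversely, a sheaf $A'\in\cC_{>0}$ has no nonzero map to the structure sheaf of a fiber, so $R^1\pi_*A'=0$ by duality. Then $\Psi^{-1}A'$ is a sheaf in $\cC_{\leq a_0}$, and $\Hom(\Psi^{-1}A',C)=\Hom(A',\Psi C)=0$. This proves \eqref{eq:shear}.

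For $\gamma=dF$ we follow Toda \cite{To1}. Lemma~\ref{lem:indep} gives $J_{dF,n+d}=J_{dF,n}$. With \eqref{eq:shear} and the Euclidean algorithm, we get $J_{dF,n}=J_{0,\gcd(d,n)}$. The part of Proposition~\ref{prop:wc} with $\beta=0$ reads $\exp(\sum nJ_{0,n}p^n)=M(p,1)^{e(S)}$, which gives the stated value.

Otherwise $\gamma^2<0$. Take $H$ general, so that the stable factors of a semistable sheaf of class $(\gamma,n)$ have classes proportional to $(\gamma,n)$. A stable factor $A$ is simple, so it is a sheaf on one fiber of $X\to T$, which we identify with $F_b\subset S$. Serre duality on $S$ gives $-[A]^2=\chi_S(A,A)\leq2$. Thus $J_{\gamma,n}=0$ unless $(\gamma,n)=j(\alpha,m)$ for a root $\alpha$. In that case all the stable factors lie over the point $b$ determined by $\alpha$.

The class $\alpha$ is primitive, and the formal neighborhood of $F_b$ carries line bundles of all multidegrees. So Lemma~\ref{lem:indep} reduces us to $m=1$, and then \eqref{eq:shear} reduces us to $\alpha=\alpha_0<F_b$.

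For $0<D\leq\alpha_0$ we have $\chi(\O_D)\geq1$. It follows that $\O_{\alpha_0}$ is stable. It also follows that a nonzero section of a stable sheaf of class $(\alpha_0,1)$ is surjective, so $\O_{\alpha_0}$ is the only such sheaf on $F_b$. By Riemann-Roch, $\Ext^1_S(\O_{\alpha_0},\O_{\alpha_0})=0$. Hence the semistable sheaves in the classes $j(\alpha_0,1)$ form a category equivalent to that of zero dimensional sheaves on $\mathbb A^1$. The proof of Proposition~\ref{prop:wc}, applied on $\mathbb A^1$, gives
\[
\exp\Big(\sum_j jJ_{j\alpha_0,j}\,t^j\Big)=\sum_je(\Hilb^j\mathbb A^1)\,t^j=\frac1{1-t}.
\]
Thus $J_{j\alpha_0,j}=j^{-2}$.
\end{proof}

Every class with $J_{\gamma,n}\neq0$ in Proposition~\ref{prop:J} satisfies $n+B\cdot\gamma>a_0H\cdot\gamma$, so it occurs in Proposition~\ref{prop:wc}. No class with $n<0$ contributes, since $\chi\geq0$ on $\cT$. Substituting these values and \eqref{eq:P0} gives the formula for $\DT^{(0)}$. This completes the proof of Theorem~\ref{thm:one}. \qed

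\section{The case of bisection classes}\label{sec:two}

Let $S\to\PP^1$ be standard, so that $B$ is the only section and $\kappa=N-2$. Put $\cL=\O(-B-NF)$ and $\tp=q/p$. We regard $\QQ[[p,\tp]]$ as a subring of $\QQ(\!(p)\!)[[q]]$, and call an element of it \emph{symmetric} if it is invariant under $p\leftrightarrow\tp$.

\subsection{Local series}

Fix $b\in B$, $n\geq1$ and $c\in\{0,1\}$. Give a pair $(Z,Z')$ of finite subschemes supported on $F_b$ the weight $q^{|Z|+|Z'|}u^{-\ell(Z')}$. The integral over all such pairs is
\[
\mathsf L_b=\phi^{1-2e(F_b)}\prod_{j\geq1}(1-q^j/u)^{-1}.
\]
The integral over the pairs with $I_Z(-(n-1)F_b-cB)\subset I_{Z'}$ is $\mathsf L_b\,\mathsf m_{b,n}$, where
\begin{equation}\label{eq:m}
\mathsf m_{b,n}=\frac{1-(q^{c+1}/u)^n}{1-q^n}\,(1-q^{n^2})^{e(F_b)} .
\end{equation}
Indeed, the condition is torus invariant in formal coordinates at each point, so Lemma~\ref{lem:pairs} applies. The numerator comes from the point $B\cap F_b$. The denominator comes from the rest of the smooth locus of $F_b$, which has Euler characteristic $-1$. The last factor comes from the node, if there is one.

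\subsection{Two sheaves of rank one}

Up to a common twist by $\ell(Z')F$, a reduced chain of ranks $(1,1)$ is an inclusion $I_Z(-\pi^*\Gamma)\otimes\cL\subset I_{Z'}\otimes\cL$, where $\Gamma$ is an effective divisor on $B$. Its weight is
\[
p^{2-\kappa}\,\tp^{\deg\Gamma}q^{|Z|+|Z'|}u^{-\ell(Z')},\qquad u=\tp^2 .
\]
We apply \eqref{eq:m} with $c=0$ and sum over the multiplicity $n-1$ of $b$ in $\Gamma$. Note that
\begin{gather*}
\tp^{\,n-1}\frac{1-(q/u)^n}{1-q/u}=\frac{p^n-\tp^n}{p-\tp},\\
(p-\tp)\prod_{j\geq0}(1-p^2q^j)(1-\tp^2q^j)=-p^2\phi^2\,\Theta(p^2).
\end{gather*}
Including the factor from \eqref{eq:tail}, the local series is therefore $-\sA/(p^2\phi\,\Theta(p^2))$ at a smooth fiber and $-\sW/(p^2\phi^3\Theta(p^2))$ at a nodal fiber. There are $12N$ nodal fibers. So these chains contribute
\begin{equation}\label{eq:11}
\phi^{-24N}\Theta(p^2)^{-2}\,\sR(p)
\end{equation}
to $\sZ_2$.

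\subsection{One sheaf of rank two}

Now a reduced chain is a surjection $V\to\O_B$ with $V\in\cM_2$, and $u=q/p^2$. On the generic fiber it is the transform of the ideal of a divisor of degree two. The closure $\Sigma\subset S$ of this divisor is either $2B$ or an integral bisection.

Let $\sG$ be the integral of $p^{-2}w(U)$ over the reduced chains $U\to\O_B$ with $U$ locally free. Let $\sY$ be the part of $\sG$ where $\Sigma$ is integral.

\begin{lemma}\label{lem:split}
We have $\sG=\sR(p^{-1})+\sY$ and
\[
\sZ_2=\phi^{-24N}\Theta(p^2)^{-2}\big(\sR(p)+\sG\big).
\]
\end{lemma}

\begin{proof}
Passing to the double dual, we write a reduced chain uniquely as $V=V_1(\pi^*\Delta)$. Here $U\to\O_B$ is a locally free reduced chain, $V_1\subset U$ has finite colength, and $\O_B(-\Delta)$ is the image of $V_1$. Locally $U=\O^2$, and the map to $\O_B$ is the second projection followed by restriction. Torus localization reduces us to $V_1=I_Z\oplus I_{Z'}$, so the local series for $V_1$ is $\mathsf L_b$. By \eqref{eq:tail} and \eqref{eq:theta}, chains of rank two contribute $\phi^{-24N}\Theta(p^2)^{-2}\sG$ to $\sZ_2$. With \eqref{eq:11}, this proves the second formula. The factorization preserves $\Sigma$, so it remains to count the reduced chains with $\Sigma=2B$.

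The sheaf $V_0=\Phi(\O(-2B))$ has weight $p^{N+2}$. By the definition of $\Phi$, it is an extension of $\cL$ by $\O(-2B)$, and on the generic fiber it is the unique nonsplit one. The divisor $2B$ corresponds to the composite $V_0\to\cL\to\O_B$. So the reduced chains with $\Sigma=2B$ are the generically nonsplit extensions, up to scale, of
\[
V''=I_{Z'}\otimes\cL(\ell(Z')F)\quad\text{by}\quad V'=I_Z\big(-2B+(\ell(Z')+m)F\big),
\]
where $m\in\ZZ$. By \eqref{eq:inv}, $\Phi^{-1}\O_F(-2B)$ has the class of minus a point. Hence the weight is $p^{N+2+m}q^{|Z|+|Z'|}u^{-\ell(Z')}$.

Let $\Gamma$ be the smallest effective divisor on $B$ with $I_Z(-B-\pi^*\Gamma)\subset I_{Z'}$. Then $\pi_*\mathcal Hom(V',V'')\otimes L=\O(-m-\deg\Gamma)$. By relative duality, $\mathcal Ext^1_\pi(V'',V')$ modulo torsion is $\O(m+\deg\Gamma)$. Since $\pi_*\mathcal Hom(V'',V')=0$, the extensions in question form an affine bundle over $\PP^{m+\deg\Gamma}$. The sum over $m$ is therefore $(1-p)^{-2}p^{-\deg\Gamma}$.

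Apply \eqref{eq:m} with $c=1$, and put $\mathsf m_{b,0}=0$. The local series is
\[
\frac{\mathsf L_b}{1-p}\sum_{n\geq1}p^{1-n}(\mathsf m_{b,n}-\mathsf m_{b,n-1})=-\mathsf L_b\sum_{n\geq1}p^{-n}\mathsf m_{b,n}
\]
in $\QQ(p)[[q]]$. The last sum is $\sA(p^{-1})$ for a smooth fiber and $\sW(p^{-1})$ for a nodal one. After removing the factors $\mathsf L_b$, we see that the part of $\sG$ with $\Sigma=2B$ is $\sR(p^{-1})$.
\end{proof}

Put $\vartheta(p)=\sum_{n\in\ZZ}q^{n^2}p^n$. The definitions give
\begin{equation}\label{eq:refl}
\sA(p)+\sA(p^{-1})=-1,\qquad \sW(p)+\sW(p^{-1})=-\vartheta(p).
\end{equation}
Gauss's identities give $\vartheta(-1)=\phi(q)^2/\phi(q^2)$, and $\vartheta(s)=\phi(q)^2/\phi(s)$ when $s^2=q$.

\begin{lemma}\label{lem:symm}
The series $p^N\sG$ is a symmetric element of $\QQ[[p,\tp]]$. Setting $p=\tp=s$ gives $\sG(s)=2s^N\phi(q)^{24N}\phi(s)^{-12N}$.
\end{lemma}

\begin{proof}
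Let $U\in\cM_2$ be locally free, with $w(U)=q^dp^n$ and $U|_B=\O(a_1)\oplus\O(a_2)$. Then
\[
2-a_1-a_2=\chi(U,\O_B)=\chi(\Phi^{-1}U,\O_S)=N-n-2\kappa ,
\]
so $a_1+a_2=n+N-2$. A surjection $U\to\O_B(a)$ defines a reduced chain $U(-aF)\to\O_B$. By \eqref{eq:w}, this chain contributes $p^{d+a_1+a_2-a}\,\tp^{d+a}$ to $p^N\sG$. The total degree $\delta(U)=2d+a_1+a_2$ of this monomial does not depend on $a$.

The group $\CC^*$ acts on the line bundle quotients of $U|_B$ by scaling one summand, and it fixes only the two projections. Integrating over $U$ modulo twists by $F$, we obtain
\[
p^N\sG=\int\big(p^{d+a_1}\tp^{d+a_2}+p^{d+a_2}\tp^{d+a_1}\big).
\]
Each $d+a_i$ is the coefficient of $F$ in an effective class, so it is nonnegative. This proves the first claim. It also shows that the bundles with given $\delta(U)$ are bounded modulo twists.

Each $U|_B$ has exactly one line bundle quotient with $\Sigma=2B$. So $p^N\sR(p^{-1})$ specializes to $\int s^{\delta(U)}$ at $p=\tp=s$, which is half the value of $p^N\sG$. Both $\sA$ and $\sW$ vanish when $p=\tp$. By \eqref{eq:refl}, the value of $\sR(p^{-1})$ there is $s^N\vartheta(s)^{12N}$.
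\end{proof}

\subsection{Integral bisections}

We use the following result of Pandharipande-Thomas \cite[App.~B]{PT} and Shende \cite[Thm.~A]{Sh}. If $C$ is a complete integral locally planar curve of arithmetic genus $p_a$ and geometric genus $\gamma$, then
\begin{equation}\label{eq:PT}
\int h^0(G)\,p^{\chi(G)}=\sum_me(\Hilb^mC)\,p^{m+1-p_a}=\sum_{r=\gamma}^{p_a}n_r\,(p^{\frac12}-p^{-\frac12})^{2r-2},
\end{equation}
with positive integers $n_r$. The integral is over torsion free sheaves of rank one on $C$.

An integral curve of class $jB+dF$, other than $B$ or a fiber, has $j\geq2$ and meets $B$ nonnegatively. Hence
\begin{equation}\label{eq:bound}
d\geq jN\geq2N .
\end{equation}

\begin{lemma}\label{lem:Y}
There are integers $n_{r,d}$, with only finitely many nonzero for each $d$, such that
\[
\sY=(p-p^{-1})^2\sum_{r\geq0,\ d\geq2N}n_{r,d}\,(p^{\frac12}-p^{-\frac12})^{2r-2}q^d .
\]
They vanish unless $S$ has an integral bisection of geometric genus at most $r$. If $N\geq2$ and $|2B+2NF|$ contains a rational integral curve, then $n_{0,2N}>0$.
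\end{lemma}

\begin{proof}
Let $\cN$ be the set of sheaves $G$ on $S$ such that $U'=\Phi(G)[-1]$ is locally free and the generic fiber of $G$ is the structure sheaf of a closed point of degree two. We have $R\Hom(\O_S,G)=R\Hom(\O_B,U'[1])$, and the same holds locally over $B$. So $R\pi_*G$ is the vector bundle $U'(B)|_B$. In particular $G$ is pure.

A nonzero section of $G$ is surjective on the generic fiber. It therefore defines an extension $0\to U'\to U\to\O_B\to0$ whose generic fiber is that of a reduced chain. The sheaf $U$ is locally free exactly when the corresponding section of $\pi_*G$ vanishes nowhere. Every chain counted by $\sY$ arises in this way, by Proposition~\ref{prop:chains}. A section which vanishes along $\Delta$ is a nowhere vanishing section for $G(-\pi^*\Delta)$. Hence
\[
\frac{p^2\,\sY}{(1-p^2)^2}=\int_{\cN}h^0(G)\,q^dp^{\chi(G)},\qquad [G]=2B+dF .
\]

Let $\cN_C\subset\cN$ consist of the sheaves with Fitting support $C=\Sigma+\pi^*\Gamma$. Those with given $\chi$ are bounded, because a fixed twist of each has a section. As $\O_{\pi^*\Gamma}(-\Sigma)$ has no sections, $\pi_*\O_C$ is a subalgebra of $\pi_*\O_\Sigma$. So $C'=\operatorname{Spec}_B\pi_*\O_C$ is an integral double cover of $B$ birational to $\Sigma$, and $\pi_*G$ is a torsion free sheaf of rank one on $C'$.

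A line bundle on $C'$ is trivial locally over $B$. Thus $\Pic(C')$ acts on $\cN_C$ by tensor product, and the map $G\mapsto\pi_*G$ is equivariant. The push-forward of the function $1$ under this map is therefore constant on $\Pic(C')$-orbits.

Since $C'$ is a double cover, every torsion free sheaf of rank one on it is the direct image of a line bundle on a unique partial normalization $C''$. So the orbits are the finitely many sets $\Pic(C'')$. By inclusion-exclusion, an invariant function is an integer combination of the characteristic functions of the sets of all rank one torsion free sheaves on the curves $C''$. The integral over $\cN_C$ is thus an integer combination of the series \eqref{eq:PT} for curves birational to $\Sigma$. For given $d$, the exponents of $p$ are bounded below, so $r$ is bounded. Integrating over $C$ proves the first two claims.

If $d=2N$, then $C=\Sigma$ by \eqref{eq:bound}. In this case every torsion free sheaf $G$ of rank one on $\Sigma$ is in $\cN$, because $U'$ is the kernel of a surjection from a vector bundle onto the pure sheaf $G$. Finally, $S$ is not uniruled when $N\geq2$, so the linear system contains only finitely many rational curves. Each contributes a positive number to $n_{0,2N}$.
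\end{proof}

\subsection{Proof of the formula in Theorem~\ref{thm:two}}

Put
\[
\sH=\sR(p)+\sG=\sR(p)+\sR(p^{-1})+\sY .
\]
The series $(1-p)\sA$ and $(1-p)\sW$ are units in $\QQ[p^{\pm1}][[q]]$. So by Lemma~\ref{lem:Y}, $\Theta^2\sH$ lies in this ring and is invariant under $p\mapsto p^{-1}$. Both $\sA$ and $\sW$ are $p-\tp$ times a symmetric unit, so $p^N\sR(p)$ is symmetric and vanishes when $p=\tp$. The series $p\,\Theta^2$ is also symmetric. By Lemma~\ref{lem:symm}, $p^{N+1}\Theta^2\sH$ is symmetric. Lemma~\ref{lem:jac} now gives
\[
\sH=\Theta^{2N}\,\Pi(\wp)
\]
for a polynomial $\Pi$ over $\QQ[[q]]$.

Let $\omega$ run over $-1$ and the two values $s=\pm q^{1/2}$. Put $\Theta_{-1}=\frac12\Theta(p^2,q^2)$ and $\Theta_s=\Theta(p,s)$. Comparing divisors and leading terms gives the classical identities
\[
\wp-\wp(\omega)=\Theta_\omega^2/\Theta^4,\qquad \Theta(p^2)^2=4\,\Theta^8\prod_\omega(\wp-\wp(\omega)).
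\]
Expanding in partial fractions with respect to $\wp$, we get
\begin{equation}\label{eq:pf}
\phi^{24N}\sZ_2=\frac{\sH}{\Theta(p^2)^2}=\Theta^{2N-8}\,\Pi_0(\wp)+\sum_\omega\frac{\sH(\omega)}{\rho_\omega\,\Theta_\omega^2}\left(\frac{\Theta^2}{\Theta(\omega)^2}\right)^{N-2},
\end{equation}
where $\Pi_0$ is a polynomial over $\QQ[[q]]$ and $\rho_\omega=\lim_{p\to\omega}\Theta(p^2)^2/\Theta_\omega^2$. The product formula for $\Theta$ gives $\rho_{-1}=4$ and $\rho_s=4/s$.

The value $\sH(s)=\sG(s)$ is given by Lemma~\ref{lem:symm}. Since $\sY(-1)=0$, equation \eqref{eq:refl} gives
\[
\sH(-1)=2\sR(-1)=\tfrac12(-1)^N\phi(q)^{24N}\phi(q^2)^{-12N}.
\]
So the sum over $\omega$ produces the last two terms of the theorem.

After division by $\Theta^{2N-8}$, the sum over $\omega$ in \eqref{eq:pf} is $O(z^2)$. Hence
\[
\Pi_0(\wp)=\big[\Theta^{8-2N}\Theta(p^2)^{-2}\,\sH\big]_\wp .
\]
By Lemma~\ref{lem:Y}, the contribution of $\sY$ inside the bracket is $O(z^{6-2N+2\gamma})$, where $\gamma$ is the least geometric genus of an integral bisection. So $\sY$ contributes a polynomial of degree at most $N-3$, and contributes nothing if $\gamma\geq N-2$. \qed

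\section{Curves on very general elliptic surfaces}\label{sec:general}

Let $t$ be an affine coordinate on $\PP^1$. We consider two families of Weierstrass surfaces,
\[
\text{(I)}\quad y^2=x^3+a_4(t)x+a_6(t),\qquad\text{(II)}\quad y^2=x^3+a_4(t)x+t,
\]
where $\deg a_i\leq iN$. For $a_4=c(t^{4N}+1)$ with $c$ general, the discriminant $4a_4^3+27t^2$ has $12N$ distinct roots. So the general member of either family is smooth, and its singular fibers are irreducible and nodal.

The next proposition completes the proof of Theorem~\ref{thm:two}. For family (I) and $N\geq3$, sections were treated by Cox \cite{Co} and rational curves by Ulmer \cite{Ul}. The normal bundle argument is of the kind introduced by Clemens \cite{Cl}.

\begin{proposition}\label{prop:general}
Let $N\geq2$. A very general member of either family is standard. A very general member of family \textup{(I)} has no integral bisection of geometric genus at most $N-3$.
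\end{proposition}

\begin{proof}
Let $\mathcal V=\O(4N)\oplus\O(6N)$ in case (I), and $\mathcal V=\O(4N)$ in case (II). Let $\mathcal W\to\Tot(\mathcal V)$ be the tautological Weierstrass fibration, in which $a_4,a_6$ are replaced by the fiber coordinates $u,v$. The total space $\mathcal S$ of the family is its pullback under the evaluation map $H^0(\mathcal V)\times\PP^1\to\Tot(\mathcal V)$. The projection $\rho:\mathcal S\to\mathcal W$ is smooth, and its relative tangent bundle $T_\rho$ is a sum of copies of $\pi^*\O(-1)$.

By the Shioda-Tate formula, a general member is standard if $B$ is its only section. Suppose that the proposition fails. Then a very general member contains an integral curve $\Sigma\neq B$ of degree $k$ over $\PP^1$ and geometric genus $\gamma$, where either $k=1$, or $k=2$ and $\gamma\leq N-3$. By countability, the normalizations $C$ of such curves form a smooth family $\mathfrak C$ over an irreducible variety which is \'etale over $H^0(\mathcal V)$. Let $h:\mathfrak C\to\mathcal S$ be the natural map.

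The restriction of $\operatorname{coker}(dh)$ to $C$ is the normal sheaf of $C\to S$. It has rank one and degree $2\gamma-2-k(N-2)<-k$. The summands of $h^*T_\rho|_C$ have degree $-k$, so they map to zero in the normal sheaf modulo torsion. Thus the image of $dh$ generically contains $T_\rho$. The closure $\mathcal D$ of $\rho h(\mathfrak C)$ is therefore an irreducible hypersurface in $\mathcal W$. It is generically finite over $\Tot(\mathcal V)$ and is not the zero section.

Apply Bertini's irreducibility theorem to the hypersurfaces $u=a_4(t)$ and, in case (I), $v=a_6(t)$. It shows that this cover remains irreducible over the generic point of the graph of a general section of $\mathcal V$. So $\mathcal D$ has degree $k$ over $\Tot(\mathcal V)$.

Let $K=\CC(t)$. In case (I), the affine variety $y^2=x^3+ux+v$ over $\overline K$ is an affine space. In case (II), the affine variety $y^2-t=x(x^2+u)$ over $K$ contains the principal prime divisor $x=0$, with complement $\mathbb G_m\times\mathbb A^1$. Both varieties are factorial. So the generic Weierstrass curve has no rational point other than the origin, over $\overline K(u,v)$ and over $K(u)$ respectively. This excludes $k=1$.

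For $k=2$ in case (I), the function field of $\mathcal D$ is obtained by adjoining the square root of a squarefree polynomial $D(t,u,v)$. By the previous paragraph, $D\notin\CC[t]$. For general $a_4,a_6$, the polynomial $D(t,a_4(t),a_6(t))$ then has degree at least $4N$, and it is squarefree by generic smoothness. Hence $\gamma\geq2N-1$, a contradiction.
\end{proof}

\section{The case of arbitrary degree}\label{sec:all}

For partitions $\lambda$ and $\mu$, put $\langle\lambda,\mu\rangle=\sum\lambda_i\mu_i$. Let $p^{\langle\lambda,\mu\rangle}\sV_{\lambda,\mu}$ be the series which counts, by colength, the monomial subideals of
\[
\bigoplus_{i\geq1}t^{\lambda_i}r^{\mu_i}s^{i-1}\,\CC[r,t]\subset\CC[r,s,t].
\]
Up to transposing a partition, $\sV_{\lambda,\mu}$ is the topological vertex with two legs. Put
\[
\chi_\lambda=\sum_i\Big((1-g)\lambda_i+N\tbinom{\lambda_i}{2}-(i-1)\kappa\lambda_i\Big).
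\]
The following is a direct application of the method of \cite[\S\S3--6]{BK}.

\begin{proposition}\label{prop:comb}
For a standard surface over any base, $\DT$ is congruent modulo $q^{2N}$ to
\[
\sum_\lambda Q^{|\lambda|B}p^{\chi_\lambda}
\Big(\sum_\mu q^{|\mu|}\frac{\sV_{\lambda,\mu}}{\sV_{\varnothing,\mu}}\Big)^{e(B)-e(S)}
\Big(\sum_\mu q^{|\mu|}p^{\langle\mu,\mu\rangle}\frac{\sV_{\mu,\mu}\sV_{\lambda,\mu}}{\sV_{\varnothing,\mu}}\Big)^{e(S)} .
\]
\end{proposition}

\begin{proof}
The maximal Cohen-Macaulay curve $C$ in a $\CC^*$-fixed subscheme is given by nested divisors $C_1\supset C_2\supset\cdots$ on $S$, one for each weight \cite[\S3]{BK}. The bound \eqref{eq:bound} holds over any base. So for $d<2N$ we have $C_i=\lambda_iB+\sum_b\mu_i^{(b)}F_b$, for some partitions $\lambda$ and $\mu^{(b)}$. Riemann-Roch gives $\chi(\O_C)=\chi_\lambda-\sum_b\langle\lambda,\mu^{(b)}\rangle$.

The ideal of $C$ is monomial in formal coordinates at every point, so we can count the additional points by torus localization. The stratum $X\setminus S$ has Euler characteristic zero. Write $\mu=\mu^{(b)}$. The point $B\cap F_b$ contributes $p^{\langle\lambda,\mu\rangle}\sV_{\lambda,\mu}$, the rest of the smooth locus of $F_b$ contributes $\sV_{\varnothing,\mu}^{-1}$, and a node contributes $p^{\langle\mu,\mu\rangle}\sV_{\mu,\mu}$. Now apply the product rule on $B$.
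\end{proof}

The next lemma follows the rationality argument of \cite{Br2}.

\begin{lemma}\label{lem:pole}
For $\beta\neq0$, the coefficient of $Q^\beta$ in $\log\DT$ is a rational function of $p$ with at most a double pole at $p=1$.
\end{lemma}

\begin{proof}
Take $\Lambda=\O$. Semistable sheaves $A$ with $H\cdot[A]\leq H\cdot\beta$ are bounded up to twisting by $H$. So for large $a$, Proposition~\ref{prop:wc} applies in these classes to $\cT=\cA_{>a}$. A $\cT$-pair has $\chi(G)\leq aH\cdot[G]$. Hence the coefficients of $\sP$ in these classes are Laurent polynomials in $p$, and the coefficient of $Q^0$ is $1$. Finally, $J_{\beta,n}$ is periodic in $n$ by Lemma~\ref{lem:indep}. So $\sum_{n>aH\cdot\beta}nJ_{\beta,n}p^n$ is rational with at most double poles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $k\leq1$ or $d<2N$, the claim follows from Theorem~\ref{thm:one} and Proposition~\ref{prop:comb}.

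For the converse, let $S$ and $S'$ be very general members of the families (I) and (II). By Proposition~\ref{prop:general}, both are standard, and $S$ has no rational bisection. On $S'$, the curve $\{x=0,\ y^2=t\}$ is a rational integral bisection. It is disjoint from $B$, so its class is $2B+2NF$.

Let $f_{k,d}$ and $f_{k,d}+\delta_{k,d}$ be the coefficients of $Q^{kB+dF}$ in $\log\DT$ for $S$ and $S'$ respectively. By the first paragraph, $\delta_{k,d}=0$ unless $k\geq2$ and $d\geq2N$. Moreover $\delta_{2,2N}$ is the difference of the coefficients of $q^{2N}$ in the two series $\sZ_2$. By Lemmas~\ref{lem:split} and~\ref{lem:Y}, it has a pole of order exactly two at $p=1$. By Theorem~\ref{thm:one}, so do
\[
f_{1,0}=\frac{p}{(1-p)^2},\qquad f_{0,1}=2+\frac{12Np}{(1-p)^2}.
\]

Now fix $k\geq2$ and $d\geq2N$. Divide the difference of the two series $\DT_{kB+dF}$ by $M(p,1)^{12N}$. The result is a linear combination of products of $f$'s and $\delta$'s, each containing at least one $\delta$. Exactly one term has the largest number of factors, namely
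\[
\delta_{2,2N}\cdot\frac{f_{1,0}^{\,k-2}}{(k-2)!}\cdot\frac{f_{0,1}^{\,d-2N}}{(d-2N)!}.
\]
By Lemma~\ref{lem:pole}, every other term has a pole of lower order at $p=1$. So the difference is nonzero.
\end{proof}

\appendix
\section{Two elementary lemmas}

\subsection{Pairs of partitions}

For a partition $\lambda$, let $I_\lambda=\bigoplus_{j\geq1}r^{\lambda_j}t^{j-1}\CC[r]$. Its subscheme meets $\{t=0\}$ in length $\lambda_1$. For $u=1$, the following formula belongs to the theory of restricted partition pairs \cite{Bu}.

\begin{lemma}\label{lem:pairs}
For $n\geq1$ and $c\geq0$,
\[
\sum_{r^{n-1}t^cI_\lambda\subset I_\mu}q^{|\lambda|+|\mu|}u^{-\mu_1}=\frac{1-(q^{c+1}/u)^n}{\phi\,\prod_{j\geq1}(1-q^j/u)} .
\]
\end{lemma}

\begin{proof}
The inclusion fails exactly when $\mu_{j+c}\geq\lambda_j+n$ for some $j\geq1$. Take the largest such $j$, and define partitions
\begin{align*}
\lambda^*&=(\lambda_1+n,\dots,\lambda_{j-1}+n,\ \mu_{j+c+1},\mu_{j+c+2},\dots),\\
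\mu^*&=(\mu_1-n,\dots,\mu_{j+c}-n,\ \lambda_j,\lambda_{j+1},\dots).
\end{align*}
We recover $j$ as the largest index with $\lambda^*_{j-1}\geq\mu^*_{j+c+1}+n$, where $\lambda^*_0=\infty$. For an arbitrary pair $(\lambda^*,\mu^*)$, this rule and the displayed formulas define a pair $(\lambda,\mu)$ whose last failure is at $j$. So we have a bijection from the pairs where the inclusion fails to all pairs. It lowers $|\lambda|+|\mu|$ by $n(c+1)$ and $\mu_1$ by $n$. Subtracting from the series for all pairs gives the formula.
\end{proof}

\subsection{Formal theta functions}

\begin{lemma}\label{lem:jac}
Let $f\in\QQ[p^{\pm1}][[q]]$ be invariant under $p\mapsto p^{-1}$, and suppose that $p^mf$ is a symmetric element of $\QQ[[p,\tp]]$. Then $f$ is a $\QQ[[q]]$-linear combination of the series $\Theta^{2m}\wp^i$ with $0\leq i\leq m$.
\end{lemma}

\begin{proof}
The series $\Theta^{2m}\wp^i$ satisfy the hypotheses, and at $q=0$ they become $(p-2+p^{-1})^{m-i}$. These polynomials span the Laurent polynomials in $p^{-m}\QQ[p]$ which are invariant under $p\mapsto p^{-1}$. So after subtracting a linear combination, we may assume that $f$ vanishes at $q=0$. Then $p^mf$ is divisible by $\tp$, and by symmetry it is divisible by $p\tp=q$. The quotient $f/q$ again satisfies the hypotheses, and we repeat the argument.
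\end{proof}

\end{document}
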